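\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title[Spectral convergence for kinetic Brownian motion]
{A short proof of spectral convergence for kinetic Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ren--Tao \cite{RT2} that the spectrum
and the resolvent of kinetic Brownian motion on a closed Riemannian manifold
converge to those of the base Laplacian. It consists of one algebraic identity
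and one a priori estimate, and it gives the optimal rate of convergence for the
resolvent. As an application, we recover their result on convergence to
equilibrium, with a constant independent of the noise parameter.
\end{abstract}

\maketitle

\section{Introduction}
Fix a closed Riemannian manifold $(M,g)$ of dimension $n\geq2$. Its unit tangent
bundle $SM$ carries the geodesic vector field $X$ and the nonnegative Laplacian
$\Delta_V$ of the round fibers $S_xM$. \emph{Kinetic Brownian motion} is the
diffusion associated with
\begin{equation}
P_\gamma=-\gamma X+c_n\gamma^2\Delta_V,\qquad c_n=\frac1{n(n-1)},\quad\gamma>0.
\end{equation}
We write $\sigma(P_\gamma)$ for its spectrum on $L^2(SM)$, with domain
$\{u\in L^2:P_\gamma u\in L^2\}$.

Let $\Delta_M$ be the nonnegative Laplacian of $M$. We regard functions on $M$
as functions on $SM$ and denote by $\Pi$ the average over the fibers. The
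resolvent of $\Delta_M$ then acts on $SM$ as
\[
R_0(\lambda)=(\Delta_M-\lambda)^{-1}\Pi .
\]
Our purpose is to give a direct proof of the following theorem.

\begin{thm}\label{thm:conv}
For every bounded open set $U\subset\CC$,
\begin{equation}\label{eq:spec}
\sigma(P_\gamma)\cap U\to\sigma(\Delta_M)\cap U,\qquad\gamma\to\infty,
\end{equation}
with multiplicities. Furthermore, given $s\in\RR$ and
$U\Subset\CC\setminus\sigma(\Delta_M)$, there are $C,\gamma_0>0$ such that
$P_\gamma-\lambda$ is invertible and
\begin{equation}\label{eq:res}
\|(P_\gamma-\lambda)^{-1}-R_0(\lambda)\|_{H^s\to H^{s+1/3}}\leq C\gamma^{-1}
\end{equation}
for all $\gamma>\gamma_0$ and $\lambda\in U$.
\end{thm}

The meaning of \eqref{eq:spec} is as follows. Consider the discs of a small
fixed radius $\epsilon$ centered at the points
$\mu\in\sigma(\Delta_M)\cap\overline U$. For large $\gamma$ they cover
$\sigma(P_\gamma)\cap U$, and the disc around $\mu$ contains exactly
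$\dim\ker(\Delta_M-\mu)$ eigenvalues of $P_\gamma$, counted with algebraic
multiplicity.

Theorem \ref{thm:conv} is due to Ren--Tao \cite[Theorem 1]{RT2}, with
$H^{s+1/4}$ and $\gamma^{-1/10}$ in place of $H^{s+1/3}$ and $\gamma^{-1}$.
The rate $\gamma^{-1}$ cannot be improved; see the remarks at the end of
section \ref{sec:conv}.

The same identity gives the following application. It was conjectured by
Baudoin--Tardif \cite{BT} and proved in \cite[Theorem 2]{RT2} with a constant
depending on $\gamma$.

\begin{thm}\label{thm:equi}
Assume that $M$ is connected, and let $\lambda_1$ be the least positive
eigenvalue of $\Delta_M$. For each $\beta\in(0,\lambda_1)$ there are
$C,\gamma_0>0$ such that
\[
\Big\|e^{-tP_\gamma}u-\frac1{\Vol(SM)}\int_{SM}u\Big\|_{L^2}
\leq Ce^{-\beta t}\|u\|_{L^2},\qquad t\geq0,\quad\gamma>\gamma_0.
\]
\end{thm}

Angst--Bailleul--Tardif \cite{ABT} and Li \cite{Li} showed that the projection
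of the process to $M$ converges to Brownian motion. Convergence of eigenvalues
was first obtained by Kolb--Weich--Wolf \cite{KWW} on surfaces of constant
curvature, and then by Ren--Tao \cite{RT1} on locally symmetric spaces. For
Bismut's hypoelliptic Laplacian the corresponding theorem is due to
Bismut--Lebeau \cite{BL}, and Nier--Sang--White \cite{NSW} have revisited it by
the method of \cite{RT2}. That method adds a finite rank absorbing potential,
solves a Grushin problem, treats low and high frequencies separately, and
compares Fredholm determinants. None of these steps is needed for our proof of
Theorem \ref{thm:conv}.

The paper has two further sections. Section \ref{sec:conv} proves Theorem
\ref{thm:conv}. With $\Pi^\perp=1-\Pi$, the main point is that
$f=(P_\gamma-\lambda)u$ implies the exact formula
\begin{equation}\label{eq:formula}
u-R_0(\lambda)f=\Pi^\perp u
+nR_0(\lambda)\big(X^2\Pi^\perp u+\gamma^{-1}XP_\gamma u\big).
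\end{equation}
The resolvent $R_0(\lambda)$ regains the two derivatives lost by $X^2$, so it
only remains to show that $\Pi^\perp u$ is of size $\gamma^{-1}$. This is done
in Proposition \ref{prop:hypo}. Section \ref{sec:equi} proves Theorem
\ref{thm:equi}.

Both ingredients have predecessors. Formula \eqref{eq:formula} comes from
testing the equation against the first order corrector of diffusion
approximation, as in Papanicolaou--Stroock--Varadhan \cite{PSV}. Bounds on
operators such as $R_0(\lambda)X^2$ are central to hypocoercivity
\cite{DMS,BFLS}. Proposition \ref{prop:hypo} uses the commutator method of
H\"ormander \cite{Ho} and Kohn \cite{Ko}, arranged along the lines of Bouchut's
argument in flat space \cite{Bo} (see also \cite{Al}). For fixed $\gamma$ its
gain of $2/3$ derivatives is known \cite{RS,Sm}, but we do not use this. From
\cite[Lemmas 2.1 and 2.4]{RT2} we take the identities in Lemma
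\ref{lem:X}(i), the way $\Pi X\Pi=0$ enters the energy estimate, and the idea of
using the first spherical harmonics. All of these are proved below.

\section{Convergence of spectrum}\label{sec:conv}
We first fix notation, then prove the a priori estimate, and finally combine it
with \eqref{eq:formula}. Constants implied by $\lesssim$ may depend on $(M,g)$,
the Sobolev indices and $U$. They never depend on $\gamma$, $\lambda$ or the
functions being estimated.

\subsection{Structure of $H^s(SM)$}
Let $(\cdot,\cdot)$ be the $L^2$ product for the Liouville measure. Then
$X^*=-X$, and $\Pi$ is the orthogonal projection onto $\ker\Delta_V$. Let
$\Delta$ be the Laplacian of the Sasaki metric. Since $SM\to M$ is a Riemannian
submersion with totally geodesic fibers, $\Delta$ commutes with $\Delta_V$ and
equals $\Delta_M$ on functions on $M$ \cite[Theorem 1.5]{BB}. Hence the powers
of $\Lambda=(1+\Delta)^{1/2}$ commute with $\Delta_V$ and $\Pi$. We put
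\[
(u,w)_s=(\Lambda^su,\Lambda^sw),\qquad \|u\|_s^2=(u,u)_s,\qquad
|u|_s^2=(\Delta_Vu,u)_s .
\]
Thus $\|\cdot\|_s$ is the norm of $H^s$, and $|\cdot|_s$ measures one more
vertical derivative.

Let $\Psi^r$ denote the pseudodifferential operators of order $r$ on $SM$. We
use only standard facts about them: $\Lambda^r\in\Psi^r$ \cite{Se}, orders add
under composition, commutation with a vector field preserves $\Psi^r$, and
$\Psi^r$ maps $H^s$ to $H^{s-r}$. In particular,
\begin{equation}\label{eq:psi}
|(Au,w)|\lesssim\|u\|_a\|w\|_b\qquad\text{for fixed }A\in\Psi^{a+b}.
\end{equation}

Multiplying local orthonormal frames by cutoffs with $\sum\chi^2=1$, we obtain
real vertical vector fields $V_1,\dots,V_m$ which span the vertical bundle and
satisfy $\Delta_V=\sum V_j^*V_j$. Here $V_j^*+V_j$ is a smooth function. We have
\begin{equation}\label{eq:vert}
\|\Pi^\perp u\|_s+\sum_j\|V_ju\|_s\lesssim|u|_s .
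\end{equation}
For the first term this is the spectral gap of the sphere. For the others, write
$\Lambda^sV_ju=V_j\Lambda^su+[\Lambda^s,V_j]\Pi^\perp u$ and use
$\sum\|V_j\Lambda^su\|_0^2=|u|_s^2$.

\begin{lem}\label{lem:X}
\textup{(i)} We have $\Pi X\Pi=0$, $\ \Pi X\Delta_V=(n-1)\Pi X$ and
$n\Pi X^2\Pi=-\Delta_M\Pi$.

\textup{(ii)} The fields $X$, $V_j$, $[V_j,X]$ span every tangent space of $SM$.
\end{lem}
\begin{proof}
(i) For $\phi\in C^\infty(M)$ we have $X\phi=d\phi(v)$ and
$X^2\phi=\nabla^2\phi(v,v)$. A linear function on $S^{n-1}$ has mean zero and is
an eigenfunction with eigenvalue $n-1$. Hence $\Pi X\Pi=0$ and
$\Delta_VX\Pi=(n-1)X\Pi$, whose adjoint is the second identity. The third holds
because the mean of a quadratic form over $S^{n-1}$ is its trace divided by $n$.

(ii) In local coordinates $Xx^i=v^i$ and $V_jx^i=0$, so $[V_j,X]x^i=V_jv^i$.
At $(x,v)$, therefore, $X$ projects to $v\in T_xM$, and the projections of the
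$[V_j,X]$ span $T_v(S_xM)=v^\perp$. The $V_j$ span the kernel of the projection.
\end{proof}

\subsection{A uniform hypoelliptic estimate}
The bracket condition enters only through the following inequality, which does
not involve $\gamma$.

\begin{lem}\label{lem:bracket}
For $s\in\RR$ and $u\in C^\infty(SM)$,
\[
\|u\|_{s+2/3}^2\lesssim
\big(|u|_{s+1/3}+\|u\|_{s+1/3}\big)\big(\|Xu\|_s+\|u\|_s\big).
\]
\end{lem}
\begin{proof}
Let $r=2s+1/3$. By Lemma \ref{lem:X}(ii), every vector field is a combination of
$X$, $V_j$, $[V_j,X]$ with smooth coefficients. So
$\Lambda^{2s+4/3}=\Lambda^{r-1}(1+\Delta)$ is a finite sum of operators of the
forms $A$, $AX$, $AV_j$, $A[V_j,X]$ with $A\in\Psi^r$. Now
\[
A[V_j,X]=V_jAX-XAV_j+[A,V_j]X-[A,X]V_j .
\]
Integrating by parts in the first two terms, we see that
$\|u\|_{s+2/3}^2=(\Lambda^{2s+4/3}u,u)$ is a finite sum of terms
\[
(AZu,Wu)\ \text{ or }\ (AWu,Zu),\qquad
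A\in\Psi^r,\quad Z\in\{1,X\},\quad W\in\{1,V_1,\dots,V_m\}.
\]
By \eqref{eq:psi} each of these is $\lesssim\|Wu\|_{s+1/3}\|Zu\|_s$, and
\eqref{eq:vert} finishes the proof.
\end{proof}

\begin{prop}\label{prop:hypo}
For $s\in\RR$, $\gamma\geq1$ and $u\in C^\infty(SM)$,
\begin{equation}\label{eq:hypo}
\|u\|_{s+2/3}+\gamma|u|_{s+1/3}+\|Xu\|_s\lesssim\|P_\gamma u\|_s+\|u\|_s .
\end{equation}
\end{prop}
\begin{proof}
Put $L=\|P_\gamma u\|_s+\|u\|_s$, $N=\|u\|_{s+2/3}$ and $t=s+1/3$. By
Cauchy--Schwarz, $\|u\|_t^2\leq LN$ and $|(P_\gamma u,u)_t|\leq LN$.

First we pair $P_\gamma u$ with $u$ in $H^t$. We have $2\Re(Xu,u)_t=(Bu,u)$,
where $B=[\Lambda^{2t},X]\in\Psi^{2t}$. Since $\Pi X\Pi=0$, also $\Pi B\Pi=0$,
and so $|(Bu,u)|\lesssim\|\Pi^\perp u\|_t\|u\|_t\lesssim|u|_t\|u\|_t$. Thus
\[
c_n\gamma^2|u|_t^2=\Re(P_\gamma u,u)_t+\gamma\Re(Xu,u)_t
\lesssim LN+\gamma|u|_t(LN)^{1/2},
\]
which gives
\begin{equation}\label{eq:first}
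\gamma|u|_t\lesssim(LN)^{1/2}.
\end{equation}

Next we pair $P_\gamma u$ with $Xu$ in $H^s$. Let
$W_j=V_j\Lambda^s\in\Psi^{s+1}$. Since $\Re(W_ju,XW_ju)=0$,
\[
\Re(\Delta_Vu,Xu)_s=\sum_j\Re(W_ju,W_jXu)=\sum_j\Re(W_ju,[W_j,X]u).
\]
Here $\|W_ju\|_{1/3}\lesssim|u|_t$ by \eqref{eq:vert}, and
$\|[W_j,X]u\|_{-1/3}\lesssim N$. Using \eqref{eq:first}, we get
\[
\|Xu\|_s^2=c_n\gamma\Re(\Delta_Vu,Xu)_s-\gamma^{-1}\Re(P_\gamma u,Xu)_s
\lesssim(LN)^{1/2}N+L\|Xu\|_s,
\]
and therefore
\begin{equation}\label{eq:second}
\|Xu\|_s\lesssim L+N.
\end{equation}

Lemma \ref{lem:bracket} now yields $N^2\lesssim(LN)^{1/2}(L+N)$. If $N\geq L$,
this says $N^2\lesssim L^{1/2}N^{3/2}$. So $N\lesssim L$ in all cases, and
\eqref{eq:hypo} follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

The next statement is a special case of H\"ormander's theorem \cite{Ho}. It also
follows from \eqref{eq:hypo} by the usual mollification.

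\begin{cor}\label{cor:smooth}
If $\gamma\geq1$, every distribution $u$ with $(P_\gamma-\lambda)u=0$ is smooth.
\end{cor}
\begin{proof}
Suppose $u\in H^s$, and let $J_\epsilon=(1+\epsilon\Delta)^{-1}$ for
$0<\epsilon\leq1$. The map $\epsilon J_\epsilon:H^s\to H^{s+2}$ has norm at most
$1$, and $[\Delta,X]$ has order two. Hence
$[P_\gamma,J_\epsilon]=-\gamma J_\epsilon[\Delta,X]\,\epsilon J_\epsilon$ is
bounded on $H^s$ uniformly in $\epsilon$. By density \eqref{eq:hypo} applies to
$J_\epsilon u\in H^{s+2}$, and it bounds $J_\epsilon u$ in $H^{s+2/3}$ as
$\epsilon\to0$. So $u\in H^{s+2/3}$, and we iterate.
\end{proof}

\subsection{Spectral convergence}
We can now derive \eqref{eq:formula} and prove the theorem.

\begin{lem}\label{lem:identity}
If $u\in C^\infty(SM)$ and $f=(P_\gamma-\lambda)u$, then
\begin{equation}\label{eq:identity}
(\Delta_M-\lambda)\Pi u=\Pi f+n\Pi X^2\Pi^\perp u+n\gamma^{-1}\Pi XP_\gamma u .
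\end{equation}
In particular, \eqref{eq:formula} holds for $\lambda\notin\sigma(\Delta_M)$.
\end{lem}
\begin{proof}
By $\Pi\Delta_V=0$ and Lemma \ref{lem:X}(i),
\[
\Pi P_\gamma=-\gamma\Pi X,\qquad
n\gamma^{-1}\Pi XP_\gamma=\gamma\Pi X-n\Pi X^2 .
\]
When we add these, the terms of size $\gamma$ cancel:
\[
\Pi P_\gamma+n\gamma^{-1}\Pi XP_\gamma=-n\Pi X^2=\Delta_M\Pi-n\Pi X^2\Pi^\perp .
\]
Apply this to $u$ and use $\Pi P_\gamma u=\Pi f+\lambda\Pi u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We begin with \eqref{eq:res}. Let
$\lambda\in U\Subset\CC\setminus\sigma(\Delta_M)$, $u\in C^\infty(SM)$ and
$f=(P_\gamma-\lambda)u$. For each $t$, the map $R_0(\lambda):H^{t-2}\to H^t$ is
bounded uniformly on $U$. So \eqref{eq:formula}, \eqref{eq:vert} and
\eqref{eq:hypo} give
\[
\|u-R_0(\lambda)f\|_{s+1/3}
\lesssim\|\Pi^\perp u\|_{s+1/3}+\gamma^{-1}\|P_\gamma u\|_s
\lesssim\gamma^{-1}\big(\|f\|_s+\|u\|_s\big).
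\]
Since $\|u\|_s\lesssim\|u-R_0(\lambda)f\|_{s+1/3}+\|f\|_s$, the last term can be
absorbed when $\gamma>\gamma_0(s,U)$. We obtain
\begin{equation}\label{eq:apriori}
\|u-R_0(\lambda)f\|_{s+1/3}\lesssim\gamma^{-1}\|f\|_s,
\qquad\text{and hence}\qquad \|u\|_{s+1/3}\lesssim\|f\|_s .
\end{equation}

By \eqref{eq:apriori} and Corollary \ref{cor:smooth}, $P_\gamma-\lambda$ is
injective on distributions. So is its transpose
$\gamma X+c_n\gamma^2\Delta_V-\lambda$, because the flip $(x,v)\mapsto(x,-v)$
conjugates one operator to the other. By Hahn--Banach,
$(P_\gamma-\lambda)C^\infty$ is dense in $H^s$. Given $f\in H^s$, choose smooth
$u_k$ with $(P_\gamma-\lambda)u_k\to f$ in $H^s$. By \eqref{eq:apriori} the
$u_k$ converge in $H^{s+1/3}$. The limit is the unique distributional solution
of $(P_\gamma-\lambda)u=f$, and it satisfies \eqref{eq:apriori}. This proves the
invertibility and \eqref{eq:res}.

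For \eqref{eq:spec} we take $s=0$. The resolvent maps $L^2$ boundedly to
$H^{1/3}$, so it is compact and $\sigma(P_\gamma)$ is discrete. Given a bounded
$U$ and a small $\epsilon>0$, remove from $\overline U$ the open discs $D_\mu$
of radius $\epsilon$ around the points $\mu\in\sigma(\Delta_M)\cap\overline U$.
What remains, together with the circles $\partial D_\mu$, is a compact subset of
$\CC\setminus\sigma(\Delta_M)$. For large $\gamma$ it therefore misses
$\sigma(P_\gamma)$, and by \eqref{eq:res} the Riesz projections satisfy
\[
-\frac1{2\pi i}\oint_{\partial D_\mu}(P_\gamma-\lambda)^{-1}\,d\lambda
\ \longrightarrow\
-\frac1{2\pi i}\oint_{\partial D_\mu}R_0(\lambda)\,d\lambda
\]
in operator norm. The limit is the orthogonal projection onto
$\ker(\Delta_M-\mu)$. Two projections at distance less than $1$ have the same
rank, so the multiplicities agree for large $\gamma$.
\end{proof}

\begin{rems}
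1. The rate in \eqref{eq:res} is optimal. Let $\phi\neq0$ satisfy
$\Delta_M\phi=\mu\phi$ with $\mu>0$, and let $u=(P_\gamma-\lambda)^{-1}\phi$.
Since $\Pi X\phi=0$,
\[
\gamma\big(u-R_0(\lambda)\phi,X\phi\big)=(P_\gamma u,\phi)
=(\phi+\lambda u,\phi)\to\frac{\mu}{\mu-\lambda}\|\phi\|_0^2\neq0 .
\]
So $u-R_0(\lambda)\phi$ is not $o(\gamma^{-1})$ in any Sobolev norm.

2. The resolvents also converge as maps $H^s\to H^{s+2/3}$, with error
$O(\gamma^{-1/2})$. Indeed, apply Lemma \ref{lem:bracket} to
$u-R_0(\lambda)f$. By \eqref{eq:hypo} and \eqref{eq:apriori}, the first factor
is $\lesssim\gamma^{-1}\|f\|_s$ and the second is $\lesssim\|f\|_s$.
\end{rems}

\section{Convergence to equilibrium}\label{sec:equi}
In this section norms are $L^2$ norms, and constants may depend on $\beta$. We
use the Gearhart--Pr\"uss theorem in the form given by Helffer--Sj\"ostrand
\cite[Proposition 2.1]{HS}: if $e^{-tP}$ is a strongly continuous contraction
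semigroup on a Hilbert space, $\beta>0$, and $\|(P-\lambda)^{-1}\|\leq K$ for
$\Re\lambda\leq\beta$, then $\|e^{-tP}\|\leq(1+2\beta K)e^{-\beta t}$.

\begin{proof}[Proof of Theorem \ref{thm:equi}]
For large $\gamma$, the proof of Theorem \ref{thm:conv} with $s=0$ and
$\lambda=-1$ shows that $P_\gamma+1$ has a compact inverse and that $C^\infty$
is a core. As $\Re(P_\gamma u,u)\geq0$, the Lumer--Phillips theorem shows that
$e^{-tP_\gamma}$ is a contraction semigroup. It fixes the constants and
preserves the functions of mean zero, because $P_\gamma1=P_\gamma^*1=0$. By the
Fredholm alternative and the theorem just quoted, it suffices to prove
\begin{equation}\label{eq:halfplane}
\|u\|\lesssim\|f\|,\qquad f=(P_\gamma-\lambda)u,\quad\Re\lambda\leq\beta,
\end{equation}
for smooth $u$ of mean zero and large $\gamma$.

From $c_n\gamma^2|u|_0^2=\Re(f,u)+\Re\lambda\,\|u\|^2$ we get
\begin{equation}\label{eq:perp}
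\|\Pi^\perp u\|\lesssim\gamma^{-1}(\|f\|+\|u\|).
\end{equation}
Since $\Pi X\Pi=0$, the fiber average of the equation and \eqref{eq:identity}
read
\begin{align*}
\lambda\Pi u&=-\Pi f-\gamma\Pi X\Pi^\perp u,\\
(\Delta_M-\lambda)\Pi u&=\Pi f+n\Pi X^2\Pi^\perp u
+n\gamma^{-1}\Pi X(f+\lambda\Pi^\perp u).
\end{align*}
Every term is a function on $M$ of mean zero, so we may expand in eigenfunctions
of $\Delta_M$ with eigenvalues $\mu\geq\lambda_1$. For the modes with
$\gamma\sqrt\mu\leq|\lambda|$, divide the first equation by $\lambda$. For the
other modes, divide the second by $\mu-\lambda$, and use
$|\mu-\lambda|\geq(1-\beta/\lambda_1)\mu$ and $\gamma^{-1}|\lambda|<\sqrt\mu$.
The operators $\Delta_M^{-1/2}\Pi X$ and $\Delta_M^{-1}\Pi X^2$ are bounded on
$L^2$, so summing over the modes gives
\[
\|\Pi u\|\lesssim\|f\|+\|\Pi^\perp u\|.
\]
Together with \eqref{eq:perp}, this proves \eqref{eq:halfplane} for large
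$\gamma$.
\end{proof}

\end{document}
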